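\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\site}[3]{\langle #1;\, #2,\, #3 \rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Time, Types, and Yield in Active Self-Assembly\\Using an Insertion Primitive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine how quickly a polymer of length $n$ can be grown in the \emph{insertion systems} of Dabby and Chen (SODA 2013).
First, for systems with $k$ monomer types and finitely many polymers, the optimal expected construction time is $\Theta(\log^2(n)/\sqrt{\min(k, \log n)})$ for every $k \geq C\log^{2/3}(n)$, where $C$ is a constant.
Hescott, Malchik, and Winslow attained this bound at $k = \Theta(\log^{2/3}(n))$ and $k = \Theta(\log n)$, and conjectured the range between.

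Second, times below $\log^{5/3}(n)$ are obtained only by conditioning on a very rare event.
Every system that halts with probability one has expected length $2^{O(T^{3/5})}$ at time $T$, whatever its size and however it uses non-determinism.
If $T = o(\log^{5/3}(n))$, it reaches length $n$ by time $T$ with probability at most $\exp(-n^{1-o(1)})$.

Third, the fewest terminal polymers that a system with finitely many polymers can have while constructing length $n$ in $O(\log^{3/2}(n))$ expected time is $2^{n/2^{\Theta(\log^{3/4}(n))}}$.
This disproves a conjectured bound of $2^{\Omega(n)}$.
\end{abstract}

\section{Introduction}

\emph{Algorithmic self-assembly} is the study of what simple particles can build through local interactions.
In passive models, such as the abstract Tile Assembly Model of Winfree~\cite{Winfree}, particles attach to the boundary of a rigid structure, whose size is then polynomial in the elapsed time.
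Active models, such as the nubots of Woods et al.~\cite{Woods}, let the structure rearrange itself and permit exponential growth.
The \emph{insertion systems} of Dabby and Chen~\cite{DC} are among the simplest active models: a linear polymer lengthens when a monomer enters the gap between two neighbors.
Exponential growth by insertion has been demonstrated with DNA~\cite{DBC}.

The difficulty is to grow quickly and then stop.
Dabby and Chen construct a polymer of length $n$ deterministically in $O(\log^3(n))$ expected time with $O(\log^2(n))$ monomer types.
Hescott, Malchik, and Winslow~\cite{HMW-journal,HMW} reduce these bounds to $O(\log^{5/3}(n))$ and $O(\log^{2/3}(n))$.
They also consider \emph{finite} systems, which may be non-deterministic but construct only finitely many polymers, and give one with $O(\log n)$ types and $O(\log^{3/2}(n))$ expected time~\cite{HMW,HMW-cocoon}.
Their lower bounds are $\Omega(\log^{5/3}(n))$ for deterministic systems, and $\Omega(\log^{3/2}(n))$ and $\Omega(\log^2(n)/\sqrt{k})$ for finite systems with $k$ types.
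To our knowledge these are the best previous results.

Two notions of speed need to be kept apart.
The expected construction time of a polymer is computed \emph{given} that this polymer is the outcome.
An experimenter instead sees the probability that the polymer is long after a given time.
The notions agree for deterministic systems, but the fast system of~\cite{HMW} builds its long polymer only if $\Theta(n)$ random guesses are all correct.
The earlier bounds leave open whether a better non-deterministic system could beat $\log^{5/3}(n)$ time reliably.

\subsection{Our results}

We give matching upper and lower bounds for three questions.

The first is the trade-off between types and time.
For every $n$ and every $k \geq C\log^{2/3}(n)$, we give a finite system with at most $k$ types that constructs a terminal polymer of length exactly $n$ in expected time
$$O\left(\log^2(n)/\sqrt{\min(k, \log n)}\right)$$
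(Theorem~\ref{thm:trade-ub}).
This proves Conjecture~6.3 of~\cite{HMW}, up to the constant $C$ at the lower end of the range.
The matching lower bound is stated in~\cite{HMW}.
We give a new proof (Theorem~\ref{thm:trade-lb}) that avoids a faulty step in the original.

The second is the probability of fast growth.
We prove that \emph{every} insertion system makes at most
$$\exp(\alpha T + 81\,T^{3/5})$$
insertions in expectation by time $T \geq 1$, where $\alpha$ is its long-run exponential growth rate (Theorem~\ref{thm:growth}).
A system that halts with probability one has $\alpha = 0$, even if it can construct infinitely many polymers.
So the $\Omega(\log^{5/3}(n))$ bound extends from deterministic systems to all halting systems (Theorem~\ref{thm:halting-lb}).
More precisely, for a small constant $\delta > 0$ and $\log n \leq T \leq \delta\log^{5/3}(n)$, the best probability with which a halting system reaches length $n$ by time $T$ is
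$$\exp\left(-n/2^{\Theta(T^{3/5})}\right),$$
and a deterministic system already attains this (Theorem~\ref{thm:luck-ub}).

The third is the amount of ``junk'', meaning unwanted terminal polymers.
Conjecture~6.2 of~\cite{HMW} asserts that expected time $O(\log^{3/2}(n))$ forces $2^{\Omega(n)}$ of them.
This is false.
For $C\log^{3/2}(n) \leq T \leq \delta\log^{5/3}(n)$, the fewest terminal polymers in a finite system constructing length $\Theta(n)$ in expected time $T$ is
$$2^{\,n/2^{\Theta((T/\log n)^{3/2})}}$$
(Theorems~\ref{thm:junk-ub} and~\ref{thm:junk-lb}).

Our constructions take three ideas from~\cite{HMW-journal,HMW}: storing a self-duplicating counter in an insertion site, disabling sites with a blocking symbol, and letting many monomer types compete to guess a value.
The new ingredient is a counter in which every symbol holds both a digit that is read and a digit that is guessed.
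The growth bound uses a different method from the earlier lower bounds, which follow a single sequence of insertions.

\section{Definitions}

Section~\ref{sec:systems} recalls the model as presented in~\cite{HMW}.
Section~\ref{sec:keys} rewrites it in a more symmetric notation, and Section~\ref{sec:time} defines the measures of time.
We write $\log$ for $\log_2$, and asymptotic statements are for large $n$.

\subsection{Insertion systems}
\label{sec:systems}

Every symbol $a$ has a \emph{complement} $\overline{a} \neq a$, with $\overline{\overline{a}} = a$.
A \emph{monomer type} is a signed quadruple $(a,b,c,d)^{\pm}$ of symbols, with \emph{left end} $(a,b)$ and \emph{right end} $(c,d)$.
An \emph{insertion system} consists of finitely many monomer types, with positive \emph{concentrations} summing to at most~1, and an \emph{initiator}.
The initiator is a pair of two-symbol monomers $(a,b)(c,d)$ with $\overline{a} = d$ or $\overline{b} = c$.

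A \emph{polymer} is a sequence of monomers, and its \emph{length} is their number.
The facing ends of two adjacent monomers form a \emph{site} $(a,b)(c,d)$, with \emph{halves} $(a,b)$ and $(c,d)$.
The site \emph{accepts} the following types:
\begin{enumerate}
\item every type $(\overline{b}, e, f, \overline{c})^+$, provided $\overline{a} = d$;
\item every type $(e, \overline{a}, \overline{d}, f)^-$, provided $\overline{b} = c$.
\end{enumerate}
Inserting an accepted monomer replaces the site by a left and a right site.
A site is \emph{live} if it accepts some type and \emph{dead} otherwise.
The system \emph{constructs} the polymers reachable from the initiator by insertions, and a polymer is \emph{terminal} if all its sites are dead.
A system is \emph{finite} if it constructs finitely many polymers, and \emph{deterministic} if in addition only one of them is terminal.

\subsection{Keys}
\label{sec:keys}

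We abbreviate sites and monomer types as follows:
\begin{align*}
\site{x}{y}{z}^+ &= (x,y)(\overline{z},\overline{x}), & [y,z \to e,f]^+ &= (\overline{y},\overline{e},f,z)^+,\\
\site{x}{y}{z}^- &= (y,x)(\overline{x},\overline{z}), & [y,z \to e,f]^- &= (\overline{e},\overline{y},z,f)^-.
\end{align*}
The two insertion rules then become one.
For either sign $\sigma$, the site $\site{x}{y}{z}^\sigma$ accepts the types $[y,z \to e,f]^\sigma$, and the insertion creates the left and right sites
\begin{equation}
\label{eq:rule}
\site{y}{x}{e}^{-\sigma} \qquad \text{and} \qquad \site{z}{f}{x}^{-\sigma}.
\end{equation}
We call $(y,z)^\sigma$ the \emph{key} of the site and of the type.
The types with a given key form an ``insertion set'' in the language of~\cite{HMW}, and the concentration $c^\sigma(y,z)$ of the key is the sum of their concentrations.

A \emph{mixed} site $\site{x}{y}{y}^+ = \site{y}{x}{x}^-$ can be written with both signs and has two keys.
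Every other site has one.
In~\cite{HMW-journal} mixed sites are declared dead, which amounts to deleting all types with keys $(y,y)^\pm$.
Our constructions have no such types, so all of our results hold under either convention.

\subsection{Construction time}
\label{sec:time}

Each type accepted by a site arrives after an independent exponential time whose rate is its concentration, and the first to arrive is inserted.
So the wait at a live site $s$ is exponential with rate $c(s) \leq 1$, the total concentration of the types accepted by $s$, and is independent of which type wins.
A system is \emph{halting} if it reaches a terminal polymer with probability one.
Every finite system is halting.

The insertions that build a terminal polymer of length $n$ form a binary tree with $n-2$ nodes, called a \emph{history}.
The children of an insertion are the insertions into the two sites it creates.
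An \emph{insertion sequence} is a downward path in such a tree, and the \emph{height} of a history is the largest number of nodes on an insertion sequence.
In a finite system, no site that appears can be recreated by an insertion sequence starting from it, since that sequence could be repeated forever.

The \emph{expected construction time} of a terminal polymer is the expected time of the last insertion, conditioned on the system ending in that polymer.
Conditioned on a history, the waits are independent exponentials with rates $c(s)$; this is how running times are computed in~\cite{HMW}.
Our bounds on construction time hold for each history separately, so it does not matter that a polymer may have several.

\section{Positive Results for Polymer Growth}
\label{sec:positive}

The two constructions previously known to be optimal are the following.

\begin{theorem}[\cite{HMW}]
There are systems with $O(r^2)$ monomer types that construct a polymer of length $n = 2^{\Theta(r^3)}$ deterministically in $O(\log^{5/3}(n))$ expected time.
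There are finite systems with $O(r^2)$ monomer types that construct a polymer of length $n = 2^{\Theta(r^2)}$ in $O(\log^{3/2}(n))$ expected time.
\end{theorem}

We obtain both bounds, and everything between them, from one family of counters.
Running times are bounded using a standard estimate.

\begin{lemma}
\label{lem:time}
If a history has height at most $D$ and each of its insertions is into a site $s$ with $c(s) \geq 1/m$, then its expected time is at most $3mD$.
Moreover, the time exceeds $3mD + 2mz$ with probability at most $e^{-z}$.
\end{lemma}

\begin{proof}
Each wait $\tau$ satisfies $\E[e^{\tau/2m}] \leq 2$.
There are at most $2^D$ insertions, each occurring after at most $D$ independent waits.
So the time $\tau^*$ of the last one satisfies $\E[e^{\tau^*/2m}] \leq 4^D$.
Now apply the inequalities of Jensen and Markov, using $2\ln 4 < 3$.
\end{proof}

\begin{lemma}
\label{lem:counter}
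For all positive integers $d$, $q$, and $N \leq d^3q^2$, there is a finite system $\mathcal{C}(d,q,N)$ with $156\,d^2q$ keys and $q$ monomer types per key.
Its histories have height at most $8N$, and the largest has $13(2^N-1)$ nodes.
If $q = 1$, the system is deterministic.
\end{lemma}

\begin{proof}
A site will store a five-digit counter, with three digits in $\mathbb{Z}_d$ and two in $\mathbb{Z}_q$.
The key of the site reveals two digits of the first kind and one of the second.
Each insertion must guess the remaining $\mathbb{Z}_q$ digit, and the next key checks the guess.

\textbf{Rules.}
For $u \neq w$, the \emph{rule} $u,w \to e,f$ stands for the four types $[u,w \to e,f]^\pm$ and $[w,u \to f,e]^\pm$.
In a system made of rules, we may ignore the sign of a site and the order of its key.
By~\eqref{eq:rule}, the rule acts as
$$\site{v}{u}{w} \leadsto \site{u}{v}{e} \text{ and } \site{w}{v}{f}.$$

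We use symbols $X_{p,\kappa}(i,a)$ and $Y(i,a)$, where $i \in \mathbb{Z}_d$ and $a \in \mathbb{Z}_q$ are digits, $p \in \mathbb{Z}_6$ is a \emph{phase}, and $\kappa \in \{0,1,2\}$ is a \emph{mark}.
One more symbol, $\bot$, occurs in no rule's key.
The rules are listed in Table~\ref{tab:rules}.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{| l | l l | l l |}
\hline
Rule & $u$ & $w$ & $e$ & $f$ \\
\hline
Duplicate & $X_{4,*}(i,a)$ & $X_{0,0}(j,a)$ & $Y(j,g)$ & $X_{1,1}(i,g)$ \\
Copy & $X_{5,*}(i,a)$ & $Y(j,a)$ & $X_{0,2}(j,g)$ & $\bot$ \\
Resume & $X_{4,*}(i,a)$ & $X_{0,2}(j,a)$ & $\bot$ & $X_{1,1}(i,g)$ \\
Add, $p = 1,2,3$ & $X_{p-2,*}(i,a)$ & $X_{p,\kappa}(j,a)$ & $\bot$ & $X_{p+1,\kappa[i=d-1]}(i+\kappa,g)$ \\
Add, $p = 4,5$ & $X_{p-2,*}(i,a)$ & $X_{p,\kappa}(j,a+\kappa)$ & $\bot$ & $X_{p+1,\kappa[a=q-1]}(i,g)$ \\
\hline
\end{tabular}
\caption{The rules $u,w \to e,f$, for all $i,j \in \mathbb{Z}_d$, $a,g \in \mathbb{Z}_q$, $\kappa \in \{0,1\}$, and $* \in \{0,1,2\}$. A bracket is~1 if its condition holds and~0 otherwise.}
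\label{tab:rules}
\end{table}

Since $2 \neq -2$ in $\mathbb{Z}_6$, an unordered pair of symbols matches the columns $u,w$ in at most one way.
There are $39\,d^2q$ matching pairs.
Each gives four keys and has one rule for each \emph{guess} $g$.

\textbf{Increment.}
A \emph{counter site} is a site $\site{w_{-1}}{w_{-2}}{w_0}$ with
$$w_{-2} = X_{4,*}(i_3,a_1), \qquad w_{-1} = X_{5,*}(i_1,a_2), \qquad w_0 = X_{0,0}(i_2,a_1).$$
Its \emph{value} is $i_1 + d\,i_2 + d^2 i_3 + d^3 a_1 + d^3q\,a_2$.
Add~1 to this value by ripple carry.
Let $i_1', i_2', i_3', a_1', a_2'$ be the new digits, let $\kappa_1 = 1, \kappa_2, \dots, \kappa_5$ be the carries into the five positions, and let $\kappa_6$ be the carry out.
Define
\begin{align*}
w_1 &= X_{1,\kappa_1}(i_3,a_2), & w_2 &= X_{2,\kappa_2}(i_1',a_1), & w_3 &= X_{3,\kappa_3}(i_2',a_2),\\
w_4 &= X_{4,\kappa_4}(i_3',a_1'), & w_5 &= X_{5,\kappa_5}(i_1',a_2'), & w_6 &= X_{0,\kappa_6}(i_2',a_1').
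\end{align*}
For $p = 0, \dots, 5$, the pair $w_{p-2}, w_p$ matches a row of the table, and the output $f$ equals $w_{p+1}$ for exactly one guess, which we call \emph{correct}.
For any other guess, the second digits of $w_{p-1}$ and $f$ match no row, so the site $\site{w_p}{w_{p-1}}{f}$ is dead.
Thus correct guesses carry out
$$\site{w_{p-1}}{w_{p-2}}{w_p} \leadsto \site{w_p}{w_{p-1}}{w_{p+1}}, \qquad p = 0, \dots, 5.$$
For $p \geq 1$ the other site created has $\bot$ in its key and is dead.

If $\kappa_6 = 0$, the last site $\site{w_5}{w_4}{w_6}$ is a counter site whose value is one larger.
If $\kappa_6 = 1$, it is the dead \emph{overflow site}
$$\site{X_{5,1}(0,0)}{X_{4,1}(0,0)}{X_{0,1}(0,0)}.$$

\textbf{Duplication.}
The insertion with $p = 0$ also creates $\site{w_{-2}}{w_{-1}}{Y(i_2,g)}$, which is live only for the correct guess $g = a_2$.
A Copy rule turns this into $\site{w_{-1}}{w_{-2}}{X_{0,2}(i_2,g')}$ and a dead site, and the former is live only if $g' = a_1$.
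It is then the original counter site with the mark of $w_0$ changed to~2.
The Resume rule acts on it as Duplicate did, but without creating a second live site.
The five Add steps follow as before, since they ignore the mark of $u$.

\textbf{Putting it together.}
With correct guesses, a counter site receives 13 insertions, at most 8 of them in sequence, and becomes two counter sites of the next value or two overflow sites.
An incorrect guess creates two dead sites.
Take as initiator a counter site of value $d^3q^2 - N$.
The history with all guesses correct has $13(2^N-1)$ nodes and height $8N$, and it leaves $2^N$ overflow sites.
Every other history is obtained from it by replacing some subtrees with single incorrect insertions.
If $q = 1$, no site accepts two types.
\end{proof}

\begin{theorem}
\label{thm:trade-ub}
There is a constant $C$ such that for all $n \geq 3$ and $k \geq C\log^{2/3}(n)$, some finite system with at most $k$ monomer types constructs a terminal polymer of length exactly $n$ in $O(\log^2(n)/\sqrt{\min(k,\log n)})$ expected time.
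The time has an exponentially decaying tail, and all polymers of the system have length $O(n)$.
\end{theorem}

\begin{proof}
Let $N = \lceil \log n \rceil$ and choose $C$ so that $k \geq 5000N^{2/3}$.
Set
$$d = \lceil 5000N/k \rceil, \qquad q = \left\lceil \sqrt{N/d^3}\,\right\rceil.$$
Then $d^3q^2 \geq N$.
Also $d^3 \leq 8N$, so $q \leq 4\sqrt{N/d^3}$.
Take the types of $\mathcal{C}(d,q,N)$ and add a \emph{stop} rule $u,w \to \bot,\bot$ for each pair $u,w$ in Table~\ref{tab:rules}.
The number of types is at most $312\,d^2q^2 \leq 4992N/d \leq k$.

\textbf{Exact length.}
Let $s_0$ be the site to which Resume is applied during the first increment, and let $s_1$ be the only live site created by the correct insertion into $s_0$.
The largest history from $s_1$ has $5 + 13(2^{N-1}-1) \geq n$ nodes.

Begin with the history from $s_1$ consisting of a single stop.
Repeatedly replace a stop by the correct monomer, and put stops into the live sites that this creates.
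Each replacement adds at most two nodes, and the process ends at the largest history.
So some history from $s_1$ has $n-2$ or $n-3$ nodes.
Use $s_1$ as the initiator in the first case and $s_0$ in the second.

\textbf{Running time.}
Give all types the same concentration, with total~1.
Every live site $s$ then has $1/c(s) = 156\,d^2q = O(\sqrt{Nd})$.
By Lemma~\ref{lem:time}, every history has expected time $O(N^{3/2}\sqrt{d}) = O(N^{3/2} + N^2/\sqrt{k})$, with an exponential tail.
\end{proof}

The remaining two constructions run one counter after another.
Take two systems from Lemma~\ref{lem:counter}, with parameters $N_1$ and $N_2$ and with no common symbol except $\bot$.
Let $\site{v}{u}{w}$ be the overflow site of the first and $\site{v'}{u'}{w'}$ the initiator of the second.
Add the three \emph{link} rules
$$u,w \to \bot,u', \qquad v,u' \to \bot,v', \qquad w,v' \to \bot,w'.$$
Their keys occur at no other reachable sites, and they carry out
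$$\site{v}{u}{w} \leadsto \site{w}{v}{u'} \leadsto \site{u'}{w}{v'} \leadsto \site{v'}{u'}{w'}.$$
Give each stage, and the links, total concentration $1/3$, divided equally among its types.
We call the result a \emph{two-stage system}.
It is finite, its histories have height $O(N_1+N_2)$, and its longest polymer has length $\Theta(2^{N_1+N_2})$ and at least $2^{N_1+N_2}$.

\begin{theorem}
\label{thm:junk-ub}
If $\log^{3/2}(n) \leq T \leq \log^{5/3}(n)$, then some finite system constructs a terminal polymer of length $\Theta(n)$ in $O(T)$ expected time and has at most $2^{n/2^{\Omega((T/\log n)^{3/2})}}$ terminal polymers.
\end{theorem}

\begin{proof}
Let $N_2 = \lceil \frac12 (T/\log n)^{3/2} \rceil$ and $N_1 = \lceil \log n \rceil - N_2$.
Use the two-stage system formed from $\mathcal{C}(1,q,N_1)$, where $q = \lceil \sqrt{N_1}\, \rceil$, and $\mathcal{C}(\lceil N_2^{1/3} \rceil, 1, N_2)$.
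Both stages have $O(T/\log n)$ keys, so Lemma~\ref{lem:time} gives expected time $O(T)$.

Only the first stage makes guesses, at fewer than $13 \cdot 2^{N_1}$ positions.
So there are at most $q^{13 \cdot 2^{N_1}} = 2^{O(n \log\log n/2^{N_2})}$ histories.
The factor $\log\log n$ is absorbed because $N_2 \geq \frac12\log^{3/4}(n)$.
\end{proof}

With $T = \log^{3/2}(n)$, this refutes Conjecture~6.2 of~\cite{HMW}.
The conjecture also fails if non-terminal polymers are counted.
For this, replace $Y(j,g)$ by $\bot$ in the Duplicate rules of the second stage, so that the stage is a chain of $6N_2$ insertions, and choose $N_1$ with $2^{N_1} = \Theta(n/N_2)$.
The system then constructs at most $(q+1)^{13 \cdot 2^{N_1}}(6N_2+4)^{2^{N_1}} = 2^{o(n)}$ polymers in all.

Our last construction finishes early when its first few waits happen to be short.

\begin{theorem}
\label{thm:luck-ub}
If $\log n \leq T \leq \log^{5/3}(n)$, then some deterministic system has length at least $n$ at time $T$ with probability at least $\exp(-n/2^{\Omega(T^{3/5})})$.
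\end{theorem}

\begin{proof}
Let $N_2 = \lfloor \varepsilon T^{3/5} \rfloor$ for a small constant $\varepsilon > 0$, and let $N_1 = \lceil \log n \rceil - N_2$.
Use the two-stage system with stages $\mathcal{C}(\lceil N_i^{1/3} \rceil, 1, N_i)$ for $i = 1,2$.

By Lemma~\ref{lem:time}, a copy of the second stage takes $O(N_2^{5/3}) \leq T/4$ expected time.
So each of the $2^{N_1}$ copies independently takes at most $T/2$ time with probability at least $1/2$.
The first stage and the links make $O(2^{N_1})$ insertions, at most $8N_1+3$ of them in sequence.
Each of their waits is at most $T/(16N_1+6) = \Omega(1)$ with probability $\Omega(1/\log n)$.
If all these events occur, the polymer is complete at time $T$.
This has probability $\exp(-O(2^{N_1}\log\log n))$, and $N_2 = \Omega(\log^{3/5}(n))$ absorbs the factor $\log\log n$.
\end{proof}

\section{Negative Results for Polymer Growth}
\label{sec:negative}

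We now match each of the three constructions with a lower bound.
Theorems~\ref{thm:trade-lb} and~\ref{thm:junk-lb} concern finite systems and follow from two lemmas on insertion sequences.
Theorems~\ref{thm:growth} and~\ref{thm:halting-lb} treat the whole polymer as a branching process.

The time bounds of~\cite{HMW} rest on Lemma~5.3 there, whose proof bounds $\sum_{i=1}^m x_i/c_i$ from below by $\Omega(m\sum_i x_i)$ when $\sum_i c_i \leq 1$.
The minimum is in fact $(\sum_i \sqrt{x_i})^2$, which can be much smaller.
We therefore prove everything that we use.
The next two lemmas are variants of Lemmas~5.1, 5.2, and~5.7 of~\cite{HMW}.

\begin{lemma}
\label{lem:mixed}
In an insertion sequence of a finite system, the two sites following a mixed site are not mixed.
So any four consecutive sites include two consecutive non-mixed sites.
\end{lemma}

\begin{proof}
Suppose $\mu = [y,y \to e,f]^\sigma$ is inserted into $s = \site{x}{y}{y}^\sigma$.
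By symmetry, assume that the sequence continues in the left site $\site{y}{x}{e}^{-\sigma}$.
This is mixed only if it equals $s$, which is impossible.

The next site has the form $\site{x}{y}{e'}^\sigma$ or $\site{e}{f'}{y}^\sigma$.
The first is mixed only if it equals $s$.
The second is mixed only if it is $\site{e}{y}{y}^\sigma$.
But that site accepts $\mu$, and inserting $\mu$ recreates it as the left site, contradicting finiteness.
\end{proof}

\begin{lemma}
\label{lem:pairs}
Let $s_1, \dots, s_l$ be the sites of an insertion sequence in a finite system, using at most $k$ monomer types, and let $\mathcal{K}$ be a set of at most $m$ keys.
Call $i$ \emph{good} if $s_i$ and $s_{i+1}$ are non-mixed and have keys in $\mathcal{K}$.
Then at most $\min(16m^2,\, 8m\sqrt{k+1})$ indices are good.
In particular, $l = O(k^{3/2})$.
\end{lemma}

\begin{proof}
Divide the good indices into four classes, by the sign $\sigma$ of $s_i$ and by whether $s_{i+1}$ is the left or right site created.
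Consider a left class, so that $s_i = \site{x}{y}{z}^\sigma$ and $s_{i+1} = \site{y}{x}{e}^{-\sigma}$.
The right classes are symmetric.

Let $D(x)$ be the number of keys in $\mathcal{K}$ that contain $x$, so $\sum_x D(x) \leq 2m$.
Sites do not repeat, so indices with the same pair $(x,y)$ have distinct $z$ and distinct $e$.
There are thus at most $\min(D(x),D(y))$ such indices.
This is at most $D(x)D(y)$, which sums to at most $4m^2$.

Furthermore, $(x,y)$ is determined by the left half of $s_i$, which is the left half of $s_1$ or the right end of one of the $k$ types.
So at most $k+1$ pairs occur.
As in the triangle bound of Chiba and Nishizeki~\cite{CN}, we sum the minimum over these pairs.
By Cauchy--Schwarz,
$$\sum \min(D(x),D(y)) \leq \sum \sqrt{D(x)D(y)} \leq 2m\sqrt{k+1}.$$

For the last claim, let $\mathcal{K}$ consist of the keys of the types used.
Lemma~\ref{lem:mixed} gives $\lfloor l/4 \rfloor$ good indices, so $\lfloor l/4 \rfloor \leq 8k\sqrt{k+1}$.
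\end{proof}

\begin{theorem}[stated in~\cite{HMW}]
\label{thm:trade-lb}
If a finite system with $k$ monomer types constructs a terminal polymer of length $n$, then $k = \Omega(\log^{2/3}(n))$ and the expected construction time is $\Omega(\log^2(n)/\sqrt{\min(k,\log n)})$.
\end{theorem}

\begin{proof}
Every history of the polymer has an insertion sequence of length $l \geq \log(n-1)$, so Lemma~\ref{lem:pairs} bounds $k$.
Let
$$m = \max\left(\sqrt{l}/12,\; l/(64\sqrt{k+1})\right),$$
and let $\mathcal{K}$ be the set of keys with concentration at least $1/m$.
Then $|\mathcal{K}| \leq m$, so at most $l/8$ indices are good.
By Lemma~\ref{lem:mixed}, the sequence contains $\lfloor l/4 \rfloor$ disjoint pairs of consecutive non-mixed sites.
All but $l/8$ of these pairs contain a site whose expected wait exceeds $m$.
So the expected time is $\Omega(lm)$.
\end{proof}

\begin{theorem}
\label{thm:junk-lb}
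There is a constant $\delta > 0$ such that any finite system constructing a terminal polymer of length $n$ in expected time at most $T \leq \delta\log^{5/3}(n)$ has at least $2^{n/2^{O((T/\log n)^{3/2})}}$ terminal polymers.
\end{theorem}

\begin{proof}
Fix a history of the polymer with expected time at most $T$.
Every wait has mean at least~1, so the height is at most $T$.
Let $m = 2T/\ln n$, which is $\Omega(\sqrt{\log n})$ by Theorem~\ref{thm:trade-lb}.
Call a node \emph{slow} if its site $s$ has $c(s) < 1/m$, and \emph{free} if its site accepts two types with the same key.
Let $A$ and $B$ be the numbers of slow and free nodes.

\textbf{There are many free nodes.}
The maximum of $A$ independent exponentials with means at least $m$ has expectation at least $m \ln A$.
So $A \leq e^{T/m} = \sqrt{n}$.

Delete all slow and free nodes, and consider an insertion sequence inside one of the remaining components.
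Each of its non-mixed sites accepts a single type, of concentration at least $1/m$, and there are at most $m$ such types.
A mixed site is determined by either of its halves.
By Lemma~\ref{lem:mixed}, every mixed site of the sequence, unless it is the first site, has a half that is an end of one of those $m$ types.
So the sequence has at most $2m+1$ mixed sites and uses at most $3m+1$ types.
By Lemma~\ref{lem:pairs}, its length is $O(m^{3/2})$.

Each component therefore has at most $Z = 2^{O(m^{3/2})}$ nodes, and $Z \leq n^{1/4}$ if $\delta$ is small.
There are at most $2(A+B)+1$ components, so $n - 2 \leq 3(A+B+1)Z$, and hence $B \geq n/(4Z)$.
Some level of the history contains at least $B/T = n/2^{O(m^{3/2})}$ free nodes.

\textbf{Free nodes give distinct polymers.}
Suppose the site of a free node accepts types $\mu_1 \neq \mu_2$ with the same key.
Any site that accepts one of them accepts the other.
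So we can insert $\mu_1$ and then fill the gap until it is terminal without ever using $\mu_2$.
We can do the same with the roles exchanged.
Each of the two resulting monomer sequences contains a type missing from the other, so neither is a prefix of the other.

Now choose one of these two fillings at each free node on the chosen level, keeping the rest of the history.
Two different sets of choices give terminal polymers that differ within the leftmost gap where the choices differ.
So there are at least $2^{B/T}$ terminal polymers.
\end{proof}

We turn to arbitrary systems, with no conditioning on the outcome.
Let $V$ be the finite set of live sites that occur in constructed polymers.
For $s \in V$, let $I_s(T)$ be the number of insertions made by time $T$ when the system is started from $s$.
The \emph{growth rate} of a system whose initiator is the site $s_0$ is
$$\alpha = \limsup_{T \to \infty} \frac{1}{T}\ln \E[2 + I_{s_0}(T)].$$
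Each insertion adds one site and each site has rate at most~1, so $0 \leq \alpha \leq 1$.

For $\lambda > 0$, let $\zeta$ be an independent exponential time with rate $\lambda$, and define
$$G_\lambda(s) = \E[I_s(\zeta)] = \int_0^\infty \lambda e^{-\lambda T}\,\E[I_s(T)]\,dT.$$
Since $I_s$ is non-decreasing,
\begin{equation}
\label{eq:laplace}
\E[I_s(T)] \leq e^{\lambda T} G_\lambda(s).
\end{equation}
If $\beta > \alpha$, then $G_\beta(s_0)$ is finite.
Hence so is $G_\beta(s)$ for every $s \in V$, because $s$ appears with positive probability.

Address the sites arising from $s$ by words in $\{L,R\}^*$ that record the left and right steps taken.
The addresses $L^j$ and $R^j$ with $j \geq 0$ form the two \emph{spines}, and the addresses $L^jR$ and $R^jL$ with $j \geq 1$ are the \emph{corners}.
Every address is on a spine or has exactly one corner as a prefix.
Let $b_\lambda(s)$ be the expected number of spine insertions before $\zeta$, and let $P_\lambda(s,t)$ be the expected number of corners created before $\zeta$ whose site is $t$.
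Since $\zeta$ is memoryless,
\begin{equation}
\label{eq:renewal}
G_\lambda(s) = b_\lambda(s) + \sum_{t \in V} P_\lambda(s,t)\,G_\lambda(t).
\end{equation}

Corners are useful because neither half of a corner is inherited from $s$.
Both halves, as well as the key, must be paid for out of the total concentration.
The last step of the next proof is the weighted Loomis--Whitney inequality (see~\cite{Friedgut}).

\begin{lemma}
\label{lem:corners}
There are weights $u(t) \geq 0$ with $\sum_{t \in V} u(t) \leq 4$ such that for all $s,t \in V$ and $\lambda > 0$,
$$P_\lambda(s,t)\sqrt{c(t)/c(s)} \leq \lambda^{-3/2}u(t).$$
Moreover, $b_\lambda(s) \leq 4\lambda^{-3/2}\sqrt{c(s)}$ if $\lambda \leq 1$.
\end{lemma}

\begin{proof}
Let $c_L(a,b)$ be the total concentration of types with right end $(a,b)$, and let $c_R(a,b)$ be that of types with left end $(a,b)$.
Each of these functions sums to at most~1.
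For a site $t$, write $c_L(t)$ for $c_L$ of its left half and $c_R(t)$ for $c_R$ of its right half.

\textbf{One spine.}
Let $\nu$ be the expected number of corners $L^jR$ with site $t$ created before $\zeta$.
The left half of such a corner is the right end of the monomer inserted at $L^j$.
Its right half is the left end of the monomer inserted at $L^{j-1}$.

The left spine has only one unfilled site at any moment.
So monomers whose left end is the right half of $t$ enter it at rate at most $c_R(t)$, which gives $\nu \leq c_R(t)/\lambda$.
On the other hand, the first insertion precedes $\zeta$ with probability at most $c(s)/\lambda$.
After it, monomers whose right end is the left half of $t$ enter the spine at rate at most $c_L(t)$, for expected time at most $1/\lambda$.
This gives $\nu \leq c(s)c_L(t)/\lambda^2$.
Taking the geometric mean of the two bounds,
$$\nu \leq \lambda^{-3/2}\sqrt{c(s)\,c_L(t)\,c_R(t)}.$$
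The right spine is symmetric, so we may take $u(t) = 2\sqrt{c(t)\,c_L(t)\,c_R(t)}$.
Similarly, for $\lambda \leq 1$,
$$b_\lambda(s) \leq 2\min(1, c(s)/\lambda)(1 + 1/\lambda) \leq 4\lambda^{-3/2}\sqrt{c(s)}.$$

\textbf{Total weight.}
For the sites $\site{x}{y}{z}^+$, applying Cauchy--Schwarz first in $x$ and then in $(y,z)$ gives
\begin{align*}
\sum_{x,y,z} \sqrt{c^+(y,z)\,c_L(x,y)\,c_R(\overline{z},\overline{x})}
&\leq \sum_{y,z} \sqrt{c^+(y,z)}\,\sqrt{\textstyle\sum_x c_L(x,y)\sum_x c_R(\overline{z},\overline{x})}\\
&\leq \sqrt{\textstyle\sum c^+}\,\sqrt{\textstyle\sum c_L \sum c_R} \leq 1.
\end{align*}
The same holds for the sites $\site{x}{y}{z}^-$.
For a mixed site, $\sqrt{c(t)}$ is at most the sum of the square roots of the concentrations of its two keys.
So $\sum_t u(t) \leq 4$.
\end{proof}

For a finite system, Lemma~\ref{lem:corners} is nearly enough.
A set of sites can occur along an insertion sequence in only one order, so expanding~\eqref{eq:renewal} bounds $G_\lambda$ by $4\lambda^{-3/2}\prod_t (1 + \lambda^{-3/2}u(t))$ for $\lambda \leq 1$.
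In general, sites can recur.
We then order them by how much they are affected by an increase in $\lambda$.

\begin{lemma}
\label{lem:discount}
If $\beta > \alpha$ and $0 < \lambda \leq 1$, then $G_{\beta+\lambda}(s) \leq \exp(80\lambda^{-3/2})$ for all $s \in V$.
\end{lemma}

\begin{proof}
Define the matrices $Q_\mu(s,t) = P_\mu(s,t)\sqrt{c(t)/c(s)}$, and put
$$F = G_{\beta+\lambda}/\sqrt{c}, \qquad v = G_\beta/\sqrt{c}, \qquad Q = Q_{\beta+\lambda}, \qquad w = \lambda^{-3/2}u.$$
Then $0 < F \leq v < \infty$, and $W = \sum_t w(t) \leq 4\lambda^{-3/2}$.
Both $P_\mu$ and $b_\mu$ are non-increasing in $\mu$, so~\eqref{eq:renewal} and Lemma~\ref{lem:corners} give
\begin{equation}
\label{eq:basic}
F \leq 4\lambda^{-3/2} + QF, \qquad Q(s,t) \leq w(t), \qquad Qv \leq Q_\beta v \leq v.
\end{equation}
Also, $P_\mu(s,t)$ is the expected sum of $e^{-\mu\tau}$ over the creation times $\tau$ of corners with site $t$.
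So for any real $K \geq 1$, H\"older's inequality gives $P_{\beta+\lambda} \leq P_\beta^{1-1/K}P_{\beta+K\lambda}^{1/K}$ entrywise.
Applying Lemma~\ref{lem:corners} to $P_{K\lambda} \geq P_{\beta+K\lambda}$, we obtain
\begin{equation}
\label{eq:holder}
Q(s,t) \leq Q_\beta(s,t)^{1-1/K}\left(K^{-3/2}w(t)\right)^{1/K}.
\end{equation}

For $j \geq 0$, let $V_j = \{t : 2^{-j-1} < F(t)/v(t) \leq 2^{-j}\}$ and $W_j = \sum_{t \in V_j} w(t)$.
Define
$$\Phi_j = 4\lambda^{-3/2} + \sum_{i<j}\sum_{t \in V_i} w(t)F(t).$$

\textbf{One level.}
We claim that
\begin{equation}
\label{eq:level}
F(s) \leq 4e^{5(W_j + W_{j+1})}\,\Phi_j \qquad \text{for all } s \in V_j.
\end{equation}
Let $\gamma = 2^{-j}$, $U = V_j \cup V_{j+1}$, and $K = 1 + 2(W_j + W_{j+1})$.
Then $K^{-3/2}\sum_{t \in U} w(t) \leq 1/2$.
Define $h = F - \gamma v/4$ on $U$ and $h = 0$ elsewhere.
Then $0 \leq h \leq \gamma v$, and $F \leq h + \gamma v/4$ outside $V_0 \cup \dots \cup V_{j-1}$.
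By~\eqref{eq:basic}, every $s \in U$ satisfies $F(s) \leq \Phi_j + (Qh)(s) + \gamma v(s)/4$, that is,
\begin{equation}
\label{eq:h}
h(s) \leq \Phi_j + (Qh)(s).
\end{equation}

Let $\xi = h/v$, $H = v\,\xi^K$, and $H^* = \max_t H(t)$.
By~\eqref{eq:holder} and H\"older's inequality,
$$(Qh)(s) \leq (Q_\beta v)(s)^{1-1/K}\Big(K^{-3/2}\sum_{t \in U} w(t)H(t)\Big)^{1/K} \leq v(s)^{1-1/K}(H^*/2)^{1/K}.$$
So $\eta = (Qh)(s)/v(s)$ satisfies $v(s)\,\eta^K \leq H^*/2$.
For $s \in U$ we have $\xi(s) \leq \gamma$, and $\xi(s) - \eta \leq \Phi_j/v(s)$ by~\eqref{eq:h}.
The mean value theorem then gives $\xi(s)^K \leq \eta^K + K\gamma^{K-1}\Phi_j/v(s)$.
Multiplying by $v(s)$ and maximizing over $s$,
$$H^* \leq H^*/2 + K\gamma^{K-1}\Phi_j, \qquad \text{so} \qquad H^* \leq 2K\gamma^{K-1}\Phi_j.$$

If $s \in V_j$, then $h(s) \geq F(s)/2$ and $\xi(s) \geq \gamma/4$.
Therefore
$$H^* \geq h(s)\,\xi(s)^{K-1} \geq \tfrac12 F(s)(\gamma/4)^{K-1},$$
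and so $F(s) \leq K4^K\Phi_j$.
This proves~\eqref{eq:level}, since $(1+2\omega)4^{1+2\omega} \leq 4e^{5\omega}$ for $\omega \geq 0$.

\textbf{Putting it together.}
By~\eqref{eq:level},
$$\Phi_{j+1} \leq \left(1 + 4W_j\,e^{5(W_j+W_{j+1})}\right)\Phi_j \leq e^{9W_j + 5W_{j+1}}\,\Phi_j.$$
So $\Phi_j \leq 4\lambda^{-3/2}e^{14W}$ for all $j$.
Using~\eqref{eq:level} once more, together with $c(s) \leq 1$,
$$G_{\beta+\lambda}(s) \leq F(s) \leq 16\lambda^{-3/2}e^{19W} \leq \exp(80\lambda^{-3/2}).$$
\end{proof}

\begin{theorem}
\label{thm:growth}
Consider any insertion system, with growth rate $\alpha$.
Let $T \geq 1$ and $Z = \exp(\alpha T + 81\,T^{3/5})$.
Then for all $s \in V$ and $n \geq 0$,
$$\E[I_s(T)] \leq Z \qquad \text{and} \qquad \Pr[I_s(T) \geq n] \leq 2\exp\left(-\frac{n}{25Z^2}\right).$$
\end{theorem}

\begin{proof}
By~\eqref{eq:laplace} and Lemma~\ref{lem:discount}, $\E[I_s(T)] \leq \exp((\beta+\lambda)T + 80\lambda^{-3/2})$.
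Take $\lambda = T^{-2/5}$ and let $\beta$ decrease to $\alpha$.

For the tail, let $\theta = 1/(25Z^2)$, and let $I^j_s(\tau)$ count only the insertions at addresses of length less than $j$.
We show by induction on $j$ that
$$\E[\exp(\theta I^j_s(\tau))] \leq 1 + 2\theta\,\E[I^j_s(\tau)] \qquad \text{for all } s \in V \text{ and } \tau \leq T.$$
This is trivial for $j = 0$, and it also holds for dead sites.
For the inductive step, condition on the time and type of the first insertion.
If it comes after $\tau$, both sides equal~1.
Otherwise the two new sites evolve independently, contributing expected counts $z_1, z_2 \leq Z$.
By induction, the left side is at most
$$e^\theta(1 + 2\theta z_1)(1 + 2\theta z_2) \leq e^y, \qquad \text{where } y = \theta(1 + 2z_1 + 2z_2) \leq 5\theta Z.$$
Since $y \leq 1$ and $y^2 \leq \theta$, we have $e^y \leq 1 + y + y^2 \leq 1 + 2\theta(1 + z_1 + z_2)$, which is the right side.

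Letting $j \to \infty$ gives $\E[\exp(\theta I_s(T))] \leq 1 + 2\theta Z \leq 2$, and Markov's inequality completes the proof.
\end{proof}

It remains to see that halting systems have growth rate zero.
This is the classical extinction criterion for multi-type branching processes~\cite{Harris}.
We include the short argument, which needs no irreducibility assumption.

\begin{theorem}
\label{thm:halting-lb}
A halting system has length at least $n$ at time $T \geq 1$ with probability at most $2\exp(-(n-2)/2^{O(T^{3/5})})$.
In particular:
\begin{enumerate}
\item Reaching length $n$ with probability at least $\exp(-n^{1-\varepsilon})$, for a fixed $0 < \varepsilon < 1$, takes $\Omega(\log^{5/3}(n))$ time.
\item A terminal polymer of length $n$ with expected construction time $o(\log^{5/3}(n))$ is the outcome with probability at most $\exp(-n^{1-o(1)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
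For $s,t \in V$, let $M(s,t)$ be the expected number of copies of $t$ among the two sites created by the insertion into $s$.
Suppose that $M$ has spectral radius $\rho > 1$.
By the Perron--Frobenius theorem, $Mx = \rho x$ for some non-zero $x \geq 0$, which we scale so that $\max x = 1 - 1/\rho$.

Let $y_j(s)$ be the probability that a live site with an address of length $j$ arises from $s$, and set $x = y_j = 0$ on dead sites.
Then $y_0 \geq x$.
If $y_j \geq x$ and $t_1,t_2$ are the random sites created from $s$, then
$$y_{j+1}(s) \geq \E\big[1 - (1-x(t_1))(1-x(t_2))\big] \geq \rho^{-1}\,\E[x(t_1) + x(t_2)] = x(s).$$
So a site with $x(s) > 0$ grows forever with positive probability.
Such a site appears with positive probability, contradicting halting.
Hence $\rho \leq 1$.

Each wait ends before $\zeta$ with probability at most $1/(1+\lambda)$.
So $G_\lambda \leq \sum_{j \geq 0}(1+\lambda)^{-j}M^j\mathbf{1} < \infty$ for every $\lambda > 0$, and $\alpha = 0$ by~\eqref{eq:laplace}.
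Theorem~\ref{thm:growth} now gives the probability bound and the first consequence.
For the second, Markov's inequality shows that, given the outcome, the polymer is complete within twice its expected construction time with probability at least $1/2$.
\end{proof}

\section{Open Problems}

Sections~\ref{sec:positive} and~\ref{sec:negative} show that in finite systems, additional monomer types reduce the expected construction time at exactly the conjectured rate.
They also show that no halting system turns this gain into reliably faster growth.
Three questions remain.

The first concerns constants.
Theorem~\ref{thm:trade-ub} requires $k \geq C\log^{2/3}(n)$ with a large $C$, and we do not know the least constant that suffices.
If $n(k)$ is the greatest length constructed by a finite system with $k$ types, does $\log n(k)/k^{3/2}$ converge?

The second concerns halting systems that are not finite.
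The time bound of Theorem~\ref{thm:halting-lb} applies to them, but the bound on types in Theorem~\ref{thm:trade-lb} does not.
How quickly can such a system reach length $n$ with constant probability using $o(\log^{2/3}(n))$ types?

The third concerns extensions of the model.
Lemma~\ref{lem:corners} relies on sites evolving independently, and this fails if a monomer may displace others, as proposed in~\cite{HMW}.
Can a halting system of that kind reach length $n$ with constant probability in $o(\log^{5/3}(n))$ time?

\end{document}
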